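\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of random homogenization in 1d]{A short proof of random homogenization for coercive Hamilton-Jacobi equations in 1d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gao's theorem that coercive Hamilton-Jacobi equations homogenize in one dimensional stationary ergodic media, with no convexity assumption. The proof uses one scalar ordinary differential equation, Birkhoff's ergodic theorem and the basic theory of viscosity solutions. It relies on no earlier homogenization result.
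\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $H(p,x,\omega)$ be a stationary ergodic Hamiltonian and let $g\in BUC(\RR)$. For $\epsilon>0$, let $u^{\epsilon}(x,t,\omega)$ be the viscosity solution of
\begin{equation}\label{HJ}
\begin{cases}
u^{\epsilon}_{t}+H(Du^{\epsilon},\frac{x}{\epsilon},\omega)=0 & (x,t)\in\RR\times(0,+\infty),\\
u^{\epsilon}(x,0)=g(x) & x\in\RR.
\end{cases}
\end{equation}
The equation homogenizes if there is a deterministic function $\overline{H}$ such that, almost surely, $u^{\epsilon}$ converges as $\epsilon\to0$ to the solution of
\begin{equation}\label{HJbar}
\begin{cases}
\overline{u}_{t}+\overline{H}(D\overline{u})=0 & (x,t)\in\RR\times(0,+\infty),\\
\overline{u}(x,0)=g(x) & x\in\RR.
\end{cases}
\end{equation}

For convex Hamiltonians, homogenization in every dimension is due to Souganidis \cite{S} and Rezakhanlou-Tarver \cite{RT}. Quasi-convex Hamiltonians were treated by Davini-Siconolfi \cite{DS} on the line and by Armstrong-Souganidis \cite{AS} in higher dimensions. Without convexity, homogenization can fail in dimension two (Ziliotto \cite{Z}).

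On the line, coercivity is enough. Armstrong-Tran-Yu \cite{ATY} proved this for $H(p)+V(x,\omega)$, and Gao \cite{G} for general $H(p,x,\omega)$. Both proofs approximate $H$ by a Hamiltonian with finitely many wells, reduce the number of wells by gluing lemmas, and analyze the remaining case branch by branch.

A second route goes through viscous equations. Davini \cite{D} and Kosygina-Yilmaz \cite{KY} independently proved homogenization in 1d when the diffusion is positive. Recently, Jin \cite{J} combined their theorem with a vanishing viscosity estimate to cover degenerate and first order equations with superlinear, locally Lipschitz Hamiltonians.

This paper gives a direct proof of Gao's theorem. It borrows ideas from the second route, which are identified in Section \ref{idea}, but none of its results.

\subsection{Assumption and main result}

Let $(\Omega,\mathcal{F},\PP)$ be a probability space with a group $\{\tau_{z}\}_{z\in\RR}$ of measure-preserving transformations. We call a function $f(x,\omega)$ \emph{stationary} if it is measurable in $\omega$ and $f(x,\tau_{z}\omega)=f(x+z,\omega)$ for all $x,z,\omega$. The assumptions on $H:\RR\times\RR\times\Omega\to\RR$ are as follows.

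\medskip
\textbf{(A1)} Stationary Ergodic: $H(p,\cdot,\cdot)$ is stationary for each $p$, and every event that is invariant under all $\tau_{z}$ has probability $0$ or $1$.

\medskip
\textbf{(A2)} Coercive: $\essinf_{(x,\omega)}H(p,x,\omega)\to+\infty$ as $|p|\to\infty$.

\medskip
\textbf{(A3)} Locally Uniformly Continuous: each compact $K\subset\RR$ has a (nondecreasing) modulus of continuity $\rho_{K}$ such that
\[
|H(p,x,\omega)-H(q,y,\omega)|\leq\rho_{K}(|p-q|+|x-y|),\qquad p,q\in K,\ x,y\in\RR,\ \omega\in\Omega.
\]

\textbf{(A4)} Finite: $\esssup_{(x,\omega)}H(0,x,\omega)<+\infty$.

\medskip
Condition \textbf{(A4)} is not listed in \cite{G}, but is used there tacitly, starting in Section 2.1. It costs no generality, because the conclusion below is false whenever \textbf{(A4)} fails (Remark \ref{necessity}).

\begin{theorem}[Gao {\cite[Theorem 1.1]{G}}]\label{main}
Under \textbf{(A1)-(A4)}, there is $\overline{H}\in C(\RR)$, with $\overline{H}(p)\to+\infty$ as $|p|\to\infty$, such that the following holds for a.e. $\omega\in\Omega$. For every $g\in BUC(\RR)$, the solution $u^{\epsilon}$ of \eqref{HJ} converges to the solution $\overline{u}$ of \eqref{HJbar} as $\epsilon\to0$, locally uniformly in $\RR\times[0,+\infty)$.
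\end{theorem}

\subsection{Main difficulty and main idea}\label{idea}

Fix $p$ and let $v_{\lambda}$ be the bounded solution of
\begin{equation}\label{discounted}
\lambda v_{\lambda}+H(p+v_{\lambda}',x,\omega)=0,\qquad x\in\RR.
\end{equation}
The difficulty is to show that $-\lambda v_{\lambda}(0)$ converges as $\lambda\to0$. Its lower and upper limits $a\leq b$ are deterministic. Let $\mu=\frac{a+b}{2}$. Each of the inequalities $a\geq\mu$ and $b\leq\mu$ forces $a=b$. So we need only one barrier at level $\mu$, and it does not matter whether it touches $v_{\lambda}$ from above or from below.

We obtain the slope of the barrier from the equation
\begin{equation}\label{heuristic}
\delta^{2}f'=H(f,x,\omega)-\mu,
\end{equation}
regularized and cut off in $f$. Given a stationary solution $f_{k}$, let $f_{k+1}$ be the supremum of all solutions that meet the graph of $f_{k}+\delta$. This is again a stationary solution, and it is higher by at least $\delta$. After finitely many steps up this ladder, the mean passes $p$. By the definition of a supremum, some solution runs between $f_{k}+\delta$ and a point within $\delta$ of $f_{k+1}$. If it goes up from left to right, we get an upper barrier. Otherwise we get a lower barrier.

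The closest earlier works are \cite{D,KY}. Equation \eqref{heuristic} describes the derivative of a viscous corrector, and its study by ODE methods goes back to Yilmaz \cite{Y}. Building a barrier by a bridge between two correctors is an idea of Davini-Kosygina \cite{DK22}. It was developed in \cite{D,KY}, where stationary solutions are also obtained as suprema. Small viscosity is used to reach the first order equation in \cite{J}.

The proofs in \cite{D,KY} study the means of all stationary solutions at all levels. They show that these means form a closed set, that the two ends of each gap have the same level, and that each gap can be bridged in both directions. The ladder, together with the observation that one bridge of unspecified direction is enough, removes all of these steps. As far as we know, this part is new. It occupies Sections \ref{ladder section} and \ref{convergence section}. Sections \ref{preliminaries} and \ref{homogenization section} contain standard material, included for completeness.

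\section{Preliminaries}\label{preliminaries}

\subsection{Consequences of ergodicity}

If $f(x,\omega)$ is bounded, stationary and continuous in $x$, then Birkhoff's theorem, applied to the law of $f$ on $C(\RR)$, gives
\begin{equation}\label{Birkhoff}
\lim_{x\to\pm\infty}\frac{1}{x}\int_{0}^{x}f(y,\omega)\,dy=\EE[f(0,\cdot)]\qquad\text{for a.e. }\omega.
\end{equation}

For each rational $p$, the quantities $\inf_{x}H(p,x,\omega)$ and $\sup_{x}H(p,x,\omega)$ are invariant, hence a.s. constant. We discard the invariant null set on which one of them differs from its constant. By \textbf{(A2)} and \textbf{(A3)}, $H$ is then coercive uniformly in all $(x,\omega)$. With \textbf{(A4)}, it is also bounded on $K\times\RR\times\Omega$ for each compact $K$.

\begin{remark}\label{necessity}
Suppose \textbf{(A1)-(A3)} hold and \textbf{(A4)} fails, so that $\sup_{x}H(0,x,\omega)=+\infty$ a.s. Fix such an $\omega$ and $M>0$. By coercivity, $H\geq M$ for $p$ outside a compact set. By \textbf{(A3)}, $H\geq M$ for the other $p$ as well, if $x$ lies in a unit interval $I$ around a point where $H(0,\cdot,\omega)$ is large enough. Any solution of \eqref{HJ} then satisfies $u^{\epsilon}_{t}\leq-M$ in $\epsilon I\times(0,+\infty)$, so $u^{\epsilon}(\cdot,1)\leq\sup g-M$ on $\epsilon I$. Since $\epsilon I$ shrinks to the origin and $M$ is arbitrary, $u^{\epsilon}$ has no finite locally uniform limit.
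\end{remark}

\subsection{Viscosity solutions}

Let $G(p,x)$ be coercive in $p$ uniformly in $x$, and bounded and uniformly continuous on $K\times\RR$ for each compact $K$. Besides the stability of viscosity solutions under locally uniform limits, we use two classical facts; see \cite[Theorem 2.5]{DK17} for the first and \cite{B,T} for the second.

\medskip
\textbf{(V1)} For $g\in BUC(\RR)$, the problem $u_{t}+G(Du,x)=0$, $u(\cdot,0)=g$, has a unique uniformly continuous solution. The map $g\mapsto u$ does not increase distances in the supremum norm. If $g$ is Lipschitz, so is $u$, with a constant that depends only on $\|g'\|_{\infty}$ and the functions $\inf_{x}G(\cdot,x)$ and $\sup_{x}G(\cdot,x)$.

\medskip
\textbf{(V2)} For $\lambda>0$, the equation $\lambda v+G(v',x)=0$ has a bounded Lipschitz solution on $\RR$. Every bounded Lipschitz sub-solution lies below every bounded Lipschitz super-solution.

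\medskip
Let $v_{\lambda}(x,p,\omega)$ denote the solution of \eqref{discounted} given by \textbf{(V2)}.

\begin{lemma}\label{basic}
For each $N>0$ there is $L>0$ such that, for $|p|,|q|\leq N$ and $\lambda>0$:
\begin{enumerate}
\item $\inf H(p,\cdot,\cdot)\leq-\lambda v_{\lambda}(x,p,\omega)\leq\sup H(p,\cdot,\cdot)$, and $v_{\lambda}$ is $L$-Lipschitz in $x$;
\item $|\lambda v_{\lambda}(x,p,\omega)-\lambda v_{\lambda}(x,q,\omega)|\leq\rho_{K}(|p-q|)$, where $K=[-N-L,N+L]$;
\item $v_{\lambda}(\cdot,p,\cdot)$ is stationary, and $v_{\lambda}(x,p,\omega)$ is continuous in $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with constants gives the bounds in (1). Then $H(p+v_{\lambda}',x,\omega)\leq\sup H(p,\cdot,\cdot)$ a.e., and coercivity gives $L$. For (2), note that $v_{\lambda}(\cdot,q,\omega)\pm\lambda^{-1}\rho_{K}(|p-q|)$ are a super-solution and a sub-solution of \eqref{discounted}. By (1), the Arzel\`a-Ascoli theorem, stability and uniqueness, $v_{\lambda}(x,p,\omega)$ depends continuously on $\lambda$ and on $H(\cdot,\cdot,\omega)\in C(\RR^{2})$. In particular it is measurable in $\omega$. Uniqueness also gives $v_{\lambda}(x,p,\tau_{z}\omega)=v_{\lambda}(x+z,p,\omega)$.
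\end{proof}

\section{Ladder Lemma}\label{ladder section}

For a piecewise $C^{1}$ function $f$, we write $f'$ for the right derivative.

\begin{lemma}\label{ladder}
Let $F(q,x,\omega)$ be stationary for each $q$, continuous in $(q,x)$, and Lipschitz in $q$ uniformly in $(x,\omega)$. Assume that $F=0$ for $|q|\geq R$. Fix $p\in\RR$ and $\delta>0$. Then for a.e. $\omega$ there are a sign $s\in\{1,-1\}$ and a continuous, piecewise $C^{1}$ function $f:\RR\to\RR$ such that:
\begin{enumerate}
\item for each $x$, $f'(x)=F(r,x,\omega)$ for some $r$ with $|r-f(x)|\leq\delta$;
\item $w(x):=\int_{0}^{x}(f(y)-p)\,dy$ satisfies $sw(x)+2\delta|x|\to+\infty$ as $|x|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $R\geq|p|$. In this proof, a \emph{solution} means a solution on $\RR$ of
\[
h'=F(h,x,\omega).
\]
Exactly one solution passes through each point of the plane. It depends continuously on the point and, by Picard iteration, measurably on $\omega$. Since $h(x)$ is a continuous increasing function of $h(0)$, the supremum of a uniformly bounded family of solutions is a solution. Constants of absolute value at least $R$ are solutions.

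\medskip
STEP 1: The ladder. We construct stationary solutions $f_{k}$ with $-R\leq f_{k}\leq R+k\delta$, starting from $f_{0}\equiv-R$. Given $f_{k}$, let $h_{k,z}$ be the solution with
\[
h_{k,z}(z,\omega)=f_{k}(z,\omega)+\delta,
\]
and define
\[
f_{k+1}(x,\omega):=\sup_{z\in\RR}h_{k,z}(x,\omega).
\]
Each $h_{k,z}$ stays between the constant solutions $-R$ and $R+(k+1)\delta$. So $f_{k+1}$ is a solution with the same bounds. It is measurable in $\omega$, because rational $z$ suffice in the supremum. It is stationary, because $h_{k,z}(x,\tau_{y}\omega)=h_{k,z+y}(x+y,\omega)$.

Taking $z=x$ gives $f_{k+1}\geq f_{k}+\delta$. Hence the means $m_{k}:=\EE[f_{k}(0,\cdot)]$ increase from $m_{0}=-R\leq p$ to $+\infty$. Fix $k$ with
\[
m_{k}\leq p<m_{k+1}.
\]

STEP 2: The bridge. Fix $\omega$ for which \eqref{Birkhoff} holds for $f_{k}$ and $f_{k+1}$, and omit it from the notation. By the definition of $f_{k+1}(0)$, there is $z$ such that
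\[
c:=f_{k+1}(0)-h_{k,z}(0)\in[0,\delta].
\]
Thus $h_{k,z}$ meets $f_{k}+\delta$ at $z$ and meets $f_{k+1}-c$ at $0$. Define
\[
\text{if }z\leq0:\qquad s:=1,\qquad
f:=\begin{cases}
f_{k}+\delta & \text{on }(-\infty,z],\\
h_{k,z} & \text{on }[z,0],\\
f_{k+1}-c & \text{on }[0,+\infty);
\end{cases}
\]
\[
\text{if }z>0:\qquad s:=-1,\qquad
f:=\begin{cases}
f_{k+1}-c & \text{on }(-\infty,0],\\
h_{k,z} & \text{on }[0,z],\\
f_{k}+\delta & \text{on }[z,+\infty).
\end{cases}
\]
Then $f$ is continuous, and each piece differs from a solution by a constant of absolute value at most $\delta$. This proves (1).

If $s=1$, then \eqref{Birkhoff} gives
\[
\lim_{x\to-\infty}\frac{w(x)}{x}=m_{k}+\delta-p\leq\delta,\qquad
\lim_{x\to+\infty}\frac{w(x)}{x}=m_{k+1}-c-p\geq-\delta.
\]
If $s=-1$, the two limits are exchanged. In both cases $sw(x)\geq-\delta|x|-o(|x|)$, which proves (2).
\end{proof}

\section{Existence of the effective Hamiltonian}\label{convergence section}

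\begin{lemma}\label{origin}
For each $p\in\RR$ there is $\overline{H}(p)\in\RR$ such that
\[
\lim_{\lambda\to0}-\lambda v_{\lambda}(0,p,\omega)=\overline{H}(p)\qquad\text{for a.e. }\omega.
\]
The function $\overline{H}$ is continuous and coercive.
\end{lemma}

\begin{proof}
Fix $p$ and take $L$ from Lemma \ref{basic}. By that lemma, the lower and upper limits of $-\lambda v_{\lambda}(0,p,\omega)$ are bounded random variables. They are invariant, because replacing $\omega$ by $\tau_{z}\omega$ changes $\lambda v_{\lambda}(0,p,\omega)$ by at most $\lambda L|z|$. So they are a.s. equal to constants $a\leq b$. We show that $a=b$.

\medskip
STEP 1: The test function. Let $\mu:=\frac{a+b}{2}$ and $K:=[p-L-4,p+L+4]$. Fix $\delta\in(0,1)$ and define
\[
F(q,x,\omega):=\frac{1}{\delta^{3}}\int_{[q,q+\delta]\cap K}\big(H(\theta,x,\omega)-\mu\big)\,d\theta.
\]
Since $H$ is bounded on $K\times\RR\times\Omega$, this $F$ satisfies the assumptions of Lemma \ref{ladder}. Fix one $\omega$ for which that lemma provides $s$, $f$, $w$, and for which the two limits above are $a$ and $b$. We omit $\omega$ and write $v_{\lambda}(x)$ for $v_{\lambda}(x,p,\omega)$. The $C^{1}$ function
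\[
\Psi(x,y):=sw(y)+\frac{(x-y)^{2}}{2\delta}+2\delta\sqrt{1+x^{2}}
\]
does not depend on $\lambda$. It tends to $+\infty$ as $|x|+|y|\to\infty$, by Lemma \ref{ladder}(2) and the inequality $\sqrt{1+x^{2}}\geq|y|-|x-y|$. As $v_{\lambda}$ is bounded, $sv_{\lambda}(x)-\Psi(x,y)$ attains its maximum over $\RR^{2}$. From now on, $(x,y)$ denotes a maximum point.

\medskip
STEP 2: Inequalities at the maximum. Let $\xi:=s\Psi_{x}(x,y)$. Since $v_{\lambda}$ is an $L$-Lipschitz viscosity solution of \eqref{discounted}, maximality in $x$ gives
\begin{equation}\label{in x}
|\xi|\leq L,\qquad s\big(\lambda v_{\lambda}(x)+H(p+\xi,x)\big)\leq0.
\end{equation}
Since $y$ minimizes $\Psi(x,\cdot)$, the function $\Psi_{y}(x,\cdot)$ vanishes at $y$ and has a nonnegative right derivative there. That is,
\begin{equation}\label{in y}
s\big(f(y)-p\big)=\frac{x-y}{\delta},\qquad sf'(y)\geq-\frac{1}{\delta}.
\end{equation}
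By the definition of $\xi$, we have $|s\xi-\frac{x-y}{\delta}|\leq2\delta$. Therefore
\[
|x-y|\leq(L+2)\delta,\qquad|f(y)-(p+\xi)|\leq2\delta.
\]
By Lemma \ref{ladder}(1), $f'(y)=F(r,y)$ with $|r-f(y)|\leq\delta$. The interval $[r,r+\delta]$ lies within $4\delta$ of $p+\xi$, hence inside $K$. So $\delta^{2}f'(y)$ is the average of $H(\cdot,y)-\mu$ over this interval, and \textbf{(A3)} gives
\begin{equation}\label{error}
\big|H(p+\xi,x)-\mu-\delta^{2}f'(y)\big|\leq\rho_{K}\big((L+6)\delta\big).
\end{equation}
Combining \eqref{in x}, \eqref{error} and \eqref{in y}, we obtain
\[
s\big(\lambda v_{\lambda}(x)+\mu\big)\leq-s\big(H(p+\xi,x)-\mu\big)\leq\delta+\rho_{K}\big((L+6)\delta\big).
\]

STEP 3: Conclusion. By maximality, $sv_{\lambda}(0)\leq sv_{\lambda}(x)+\Psi(0,0)-\min\Psi$. Since $\Psi$ does not depend on $\lambda$,
\[
\limsup_{\lambda\to0}\ s\big(\lambda v_{\lambda}(0)+\mu\big)\leq\delta+\rho_{K}\big((L+6)\delta\big).
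\]
The left side is $\mu-a$ if $s=1$ and $b-\mu$ if $s=-1$. In both cases it equals $\frac{b-a}{2}$. The numbers $a$, $b$, $L$ and the set $K$ do not depend on $\delta$, so letting $\delta\to0$ gives $a=b=:\overline{H}(p)$.

Coercivity and continuity of $\overline{H}$ follow from Lemma \ref{basic}(1) and (2).
\end{proof}

\section{Homogenization of the Cauchy problem}\label{homogenization section}

It remains to extend the convergence to intervals of length of order $1/\lambda$, as in \cite{AS}, and to apply the perturbed test function method of Evans \cite{E}.

\subsection{Convergence on large intervals}

\begin{lemma}\label{large}
For a.e. $\omega$, for all $p\in\RR$ and $R>0$,
\[
\lim_{\lambda\to0}\ \max_{|x|\leq R/\lambda}\big|\lambda v_{\lambda}(x,p,\omega)+\overline{H}(p)\big|=0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(2), it suffices to treat rational $p$ and $R$, so we may fix them. Let $\delta>0$. By Lemma \ref{origin}, for some $\lambda_{0}>0$ the function
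\[
Z(x,\omega):=\Big(\delta-\sup_{0<\lambda<\lambda_{0}}\big|\lambda v_{\lambda}(x,p,\omega)+\overline{H}(p)\big|\Big)^{+}
\]
has positive mean. It is bounded, stationary and continuous in $x$. Cover $[-R,R]$ by finitely many intervals $I$ of length $\delta$. By \eqref{Birkhoff}, almost surely,
\[
\lambda\int_{I/\lambda}Z(x,\omega)\,dx\longrightarrow\delta\,\EE[Z(0,\cdot)]>0
\]
for each of them. So for small $\lambda$, each $I/\lambda$ contains a point where $|\lambda v_{\lambda}+\overline{H}(p)|<\delta$. Since $v_{\lambda}$ is $L$-Lipschitz, $|\lambda v_{\lambda}+\overline{H}(p)|\leq(1+L)\delta$ on $[-R/\lambda,R/\lambda]$. Now let $\delta\to0$ along a sequence.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\omega$ as in Lemma \ref{large} and omit it. Bounded Lipschitz functions are dense in $BUC(\RR)$, so by \textbf{(V1)} we may assume that $g$ is Lipschitz. Then the $u^{\epsilon}$ are Lipschitz uniformly in $\epsilon$. By the Arzel\`a-Ascoli theorem and uniqueness for \eqref{HJbar}, it suffices to show that any locally uniform limit $u$ along a sequence $\epsilon\to0$ solves $u_{t}+\overline{H}(Du)=0$.

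Let $\varphi$ be smooth, and let $B\subset\RR\times(0,+\infty)$ be a closed ball on which $u-\varphi$ has a strict maximum at the center $(x_{0},t_{0})$. Put $p:=D\varphi(x_{0},t_{0})$ and $V^{\epsilon}(y):=\epsilon v_{\epsilon}(y/\epsilon,p)$. The function $V^{\epsilon}$ is bounded and $L$-Lipschitz, and it solves
\[
V^{\epsilon}+H\big(p+DV^{\epsilon},\tfrac{y}{\epsilon}\big)=0.
\]
By Lemma \ref{large}, $V^{\epsilon}\to-\overline{H}(p)$ locally uniformly. Let $(x_{\epsilon},t_{\epsilon},y_{\epsilon})$ maximize
\[
u^{\epsilon}(x,t)-\varphi(x,t)-V^{\epsilon}(y)-\frac{(x-y)^{2}}{2\epsilon^{2}}
\]
over $B\times\RR$, and put $\xi_{\epsilon}:=(x_{\epsilon}-y_{\epsilon})/\epsilon^{2}$. Maximality in $y$ gives $|\xi_{\epsilon}|\leq L$, so $|\frac{x_{\epsilon}}{\epsilon}-\frac{y_{\epsilon}}{\epsilon}|\leq L\epsilon$. Comparing with the value at $(x_{0},t_{0},x_{0})$ and using that the maximum of $u-\varphi$ is strict, we get $(x_{\epsilon},t_{\epsilon})\to(x_{0},t_{0})$. Hence, for small $\epsilon$,
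\begin{align*}
\varphi_{t}(x_{\epsilon},t_{\epsilon})+H\big(D\varphi(x_{\epsilon},t_{\epsilon})+\xi_{\epsilon},\tfrac{x_{\epsilon}}{\epsilon}\big)&\leq0,\\
V^{\epsilon}(y_{\epsilon})+H\big(p+\xi_{\epsilon},\tfrac{y_{\epsilon}}{\epsilon}\big)&\geq0.
\end{align*}
By \textbf{(A3)}, the difference of the two values of $H$ tends to $0$. Subtracting and letting $\epsilon\to0$ gives $\varphi_{t}(x_{0},t_{0})+\overline{H}(p)\leq0$. So $u$ is a sub-solution. The same argument, with minima in place of maxima and the opposite sign for the quadratic term and for $\xi_{\epsilon}$, shows that $u$ is a super-solution.
\end{proof}

\end{document}
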